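\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\size}[1]{\lVert #1\rVert}
\title{There is no Kirby color for $p$-DG $\gl_N$-foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $p$-DG structure on $\gl_N$-foams does not lead, through a Kirby color, to a
categorification of Witten--Reshetikhin--Turaev invariants. If $N\not\equiv0,1 \bmod p$, every local
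extension of the associated link homology to $S^1\times S^2$ which is non-zero on the empty link takes
infinite-dimensional values in the stable category. For $N=2$ we also prove a link splitting
inequality. It shows that inserting finite complexes of webs in cables cannot work even for closed
$3$-manifolds without links.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Crane and Frenkel \cite{CF} proposed lifting the Witten--Reshetikhin--Turaev (WRT) invariants to a
homology theory. These invariants are defined at a root of unity. When its order is a prime $p$,
Khovanov \cite{Kho} observed that the relevant cyclotomic ring is categorified by the stable category
of $H=\kk[\partial]/(\partial^p)$. This suggests a plan in three steps. One puts a $p$-differential
$\partial$ on a link homology, one extends it to colored links, and one assembles the colors into a
\emph{Kirby color}, an object over which other strands can be slid.

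The first two steps are well developed. Qi and Sussan \cite{QS} categorified the Jones polynomial at
a prime root of unity. Qi, Robert, Sussan and Wagner constructed a $p$-differential on $\gl_N$-foams
\cite{QRSW1} and on Khovanov--Rozansky homology \cite{QRSW2}, and recently on colored Khovanov
homology \cite{QRSW3}. The underlying symmetries also act on colored $\gl_N$-homology \cite{GR} and on
skein lasagna modules \cite{QRSWW}. To our knowledge, the third step has remained open.

Without $\partial$, the known Kirby color \cite{HRW} and the known homology of links in
$S^1\times S^2$ \cite{Roz,Wil} are infinite. There was good reason to expect $\partial$ to cure this.
Free $H$-modules vanish in the stable category, so that a polynomial ring $\kk[x]$ with
$\partial x=x^2$ becomes one-dimensional there. One could hope for a categorical counterpart of the
truncation of the representation ring at a root of unity.

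We prove that for $\gl_N$-foams this truncation does not happen, and that the third step cannot be
carried out. There are two independent obstructions.

The first one holds for all $N\not\equiv 0,1\bmod p$. This covers every $SU(N)$ theory at the prime
$p$, since these have $2\le N<p$. Consider any extension of the $p$-DG link homology to
$S^1\times S^2$ which is local and takes a finite non-zero value on the empty link.
Theorem~\ref{thm:main} says that its value on $S^1\times\{\text{two points}\}$ is not isomorphic to a
finite-dimensional module. Hence it has no class in the cyclotomic ring. Nothing is assumed about how
the Kirby color is built. It may be infinite, and it may mix the colors in any way.

The second obstruction is for $N=2$ and involves no auxiliary link. Take any finite family of
complexes of webs, to be inserted in the cables of a surgery link, whose Euler characteristic is the
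Kirby element. Theorem~\ref{thm:closed} says that for $p\ge5$ the resulting stable homology has
unbounded dimension on a single handle slide class of presentations of $S^3$.

These results are obstructions, and we do not construct a categorification of WRT invariants. They
concern the differential of \cite{QRSW1} on non-equivariant foams, for all values of its parameters.
Section~\ref{sec:related} lists what they leave open.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:top} recalls foams and their differential, and defines local extensions and box colors.
\item Section~\ref{sec:alg} introduces the size of a $p$-complex and proves the two algebraic lemmas we need.
\item Section~\ref{sec:obs} establishes the obstructions and compares them with the literature.
\end{itemize}

\section*{Conventions}
Throughout, $p$ is an odd prime, $\kk=\mathbb F_p$ and $N\geq2$. We write $\bar t=1-t$. The generator
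$\partial$ of $H$ is primitive of degree $2$. Modules are graded, and $\{j\}$ and $[r]$ denote the
grading and homological shifts. Differentials raise the homological degree.

Let $\Stab$ be the stable category of graded $H$-modules. An object is \emph{finite} if it is
isomorphic to a finite-dimensional module. By \cite{Ric}, the finite objects form the quotient of the
bounded derived category by the perfect complexes. A bounded complex $M$ of finite-dimensional
$H$-modules therefore defines a finite object. Its Euler characteristic $\chi(M)$ lies in
$\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2p-2})$.

We set
\[
A=\kk[x]/(x^N),\qquad B=\kk[x,x']/(x^N,x'^N),\qquad \partial x=x^2,\quad \partial x'=x'^2,
\]
with $x,x'$ of degree $2$. If $\tau$ is a linear form, then $(\partial+\tau)^p=0$ on these rings
\cite[Section 3.3]{QRSW1}. For $\alpha\in\kk$, let $A_\alpha$ be the module $A$ with the operator
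$\partial+\alpha x$. It is a $B$-module on which $x$ and $x'$ both act as $x$.

\section{Topological preliminaries}\label{sec:top}

\subsection{Foams and their differential}
We use the non-equivariant $\gl_N$-foam category over $\kk$, given by the evaluation of \cite{RW} with
$E_1=\dots=E_N=0$. For webs with boundary see \cite{ETW}. Morphism spaces are finite-dimensional, and
they are identified with state spaces of closed webs by bending. Edges of thickness $1$ are called
thin, and edges of thickness $0$ are erased. A \emph{dot} on an edge is the decoration $p_1$. Dots are
additive at each vertex. So the signed sum of the dots at the boundary points of any web is zero.

Fix $t_1,t_2\in\kk$. By \cite[Sections 4.2--4.4]{QRSW1}, there is a derivation $\partial$ of degree $2$
on foams, given by local formulas, with $\partial^p=0$. It sends a dot $x$ on a thin facet to $x^2$.

Let $S$ be two parallel thin strands. Let $\Theta$ be the web in which they merge and split again.
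Write $x_1,x_2$ for the dots at the two bottom ends and $x_1',x_2'$ for those at the top ends, from
left to right. The zip $z\colon S\to\Theta$ and the unzip $u\colon\Theta\to S$ commute with these
dots. For a fixed sign $\epsilon$, both $uz$ and $zu$ equal $\epsilon(x_1-x_2')$. Moreover
\begin{equation}\label{eq:zip}
\partial z=(\bar t_1x_1+\bar t_2x_2)\,z,\qquad \partial u=(t_1x_1+t_2x_2)\,u .
\end{equation}
Up to shifts, the two crossings are assigned the complexes
\[
X_+=[S\xrightarrow{\ z\ }\Theta],\qquad X_-=[\Theta\xrightarrow{\ u\ }S],
\]
where we put $\Theta$ in homological degree $0$. The resulting tangle complexes are invariant under
Reidemeister moves up to shifts and homotopy equivalence \cite{KR,ETW}. In particular, a curl of type
$X_\pm$ is equivalent to a strand in homological degree $\mp1$. Dots slide through crossings up to
homotopy.

\subsection{Twisted webs}
Fix a boundary. Take the idempotent completion of the additive graded category of webs with this boundary.

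\begin{dfn}
A \emph{twisted web} is an object $P$ of this category, together with operators $\partial_P$ of degree
$2$ on the spaces $\Hom(\Gamma,P)$, for all webs $\Gamma$, such that $\partial_P^p=0$ and
$\partial_P(fg)=\partial_P(f)g+f\partial(g)$. A morphism is \emph{equivariant} if it commutes with
these operators. Complexes of twisted webs are bounded and have equivariant differentials.
\end{dfn}

If $P$ is a web, then $\partial_P=\partial+\tau$ with $\tau\in\End(P)$ of degree $2$. When $\tau$ is
a linear combination of dots, we speak of \emph{green dots}, following \cite{QRSW2}.

The $p$-DG complex of a diagram is defined by choosing green dots on the terms of $X_\pm$ which make
$z$ and $u$ equivariant. This is possible by \eqref{eq:zip}. The choice will not matter, and neither
will the normalizing shifts. A link diagram $D$ gives a complex of $H$-modules, hence a finite object
$Z(D)$ of $\Stab$.

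Call an equivariant chain map an \emph{equivalence} if it is a homotopy equivalence after forgetting
$\partial$.

\begin{lem}\label{lem:rigid}
Let $V$ be a crossingless tangle of thin arcs without closed components. Let $X$ be a complex of
twisted webs which, forgetting $\partial$, is homotopy equivalent to $V\{j\}$ in degree $0$. Then $X$
is related by a zigzag of equivalences to $V\{j\}$ with green dots. If a dot acts on $X$, then it acts
compatibly on the whole zigzag.
\end{lem}

\begin{proof}
Forgetting $\partial$, the complex $X$ is the sum of $V\{j\}$ and a split acyclic complex. So the
truncation $\tau_{\le0}X$ and the homology $H^0X\cong V\{j\}$ exist in our category. They represent
the truncation and the homology of $\Hom(\Gamma,X)$, so they inherit $\partial$ and the action of the
dot. The zigzag is $X\leftarrow\tau_{\le0}X\to H^0X$. Finally, $\End(V)$ is a tensor power of $A$, so
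its elements of degree $2$ are linear combinations of dots.
\end{proof}

Now take a rectangle with two oppositely oriented thin points at the bottom and two at the top. Let
$I$ be the identity web and $U$ the cup-cap web. We identify $\End(U)$ with $B$, where $x$ and $x'$
are the dots on the two arcs. Let $\cT$ be the homotopy category of complexes of twisted webs with
this boundary, localized at equivalences.

Let $\cU$ be the class of complexes whose terms, forgetting $\partial$, are sums of shifts of $U$. For
$X\in\cU$, the complex $\Hom(U,X)$ consists of free $B$-modules, and we set
\[
\cl_\gamma(X)=\Hom(U,X)\otimes_BA_\gamma\qquad(\gamma\in\kk).
\]
Joining the top of the rectangle to the bottom turns $U$ into a circle, whose state space is some
$A_\gamma$ up to a shift. So $\cl_\gamma(X)$ is the complex of this closure of $X$, possibly with a
green dot.

\subsection{Local extensions and Kirby colors}
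WRT invariants are defined for framed oriented links in closed $3$-manifolds. The next definition
records what a categorification based on $Z$ has to provide.

\begin{dfn}\label{dfn:ext}
Let $M$ be a closed oriented $3$-manifold. A \emph{local extension} of $Z$ to $M$ assigns an object
$Z_M(L)$ of $\Stab$ to each framed oriented link $L\subset M$. Up to isomorphism and shifts, this
object must depend only on the isotopy class of $L$.

Moreover, consider a ball in $M$, identified with the thickened rectangle, and a band outside it which
joins its top to its bottom. Let $R$ be the two sides of the band, framed by the band. We require an
exact functor $F\colon\cT\to\Stab$ such that, up to shifts:
\begin{enumerate}[(L1)]
\item $F$ sends the complex of a tangle diagram $T$ to $Z_M(R\cup T)$;
\item there is $\gamma\in\kk$ with $F(X)\cong Z_M(\emptyset)\otimes\cl_\gamma(X)$ for all $X\in\cU$.
\end{enumerate}
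\end{dfn}

Condition (L1) is locality. For (L2), note that $R\cup U$ is an unknot bounding the band, and that the
differentials of $X$ only put dots on it. So (L2) is the K\"unneth formula for a split unknot.

Suppose that $M$ is surgery on $J\subset S^3$. One would like to set $Z_M(L)=Z(L\cup J^\omega)$ for
some color $\omega$. The ball misses $J$, so $F$ is given by gluing, and (L2) comes from pulling the
band off $J$. The real requirement is isotopy invariance in $M$, that is, invariance under sliding $L$
over $J$. By a \emph{Kirby color} we mean any rule which produces local extensions in this way. To
categorify WRT invariants, its values must be finite. Also $Z_{S^1\times S^2}(\emptyset)$ must be
non-zero, because the WRT invariant of $S^1\times S^2$ is non-zero.

We will also use the following concrete class of candidates.

\begin{dfn}
A \emph{box color} is a finite family $\omega=(\omega_i)$. Each $\omega_i$ is a complex of twisted webs
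in a rectangle, with the same sequence of oriented thin points at the top and at the bottom. This
sequence may be empty and may depend on $i$. To color a component of a diagram by $\omega_i$, replace
it by the corresponding blackboard cable and insert $\omega_i$ at one place. To color it by $\omega$,
take the direct sum over $i$. We write $Z(D^\omega)$ when all components of $D$ are colored by $\omega$.
\end{dfn}

Every linear combination of cables, in particular the $SU(2)$ Kirby element, is the Euler
characteristic of a box color. The differentials and twists of the $\omega_i$ are arbitrary, so a box
color need not be a direct sum of colored theories.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{The size of a $p$-complex}
A finite object $M$ of $\Stab$ is a direct sum of shifts of modules $\kk[\partial]/(\partial^j)$ with
$1\le j<p$. Its \emph{size} $\size M$ is the number of these summands.

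For a complex $(M,d)$ of graded $H$-modules, let $\TT(M)=M\oplus M$ with the differential
\[
\delta=\begin{pmatrix}d&\partial^{p-1}\\ \partial&-d\end{pmatrix}.
\]
Give an element of degree $j$ and homological degree $t$ the \emph{weight} $j+pt$ in the first copy,
and $j+pt+p-2$ in the second. Then $\delta$ raises weights by $p$. We call $M$ \emph{admissible} if
$\TT(M)$ is finite-dimensional in each weight.

\begin{lem}\label{lem:size}
\begin{enumerate}[(a)]
\item Short exact sequences induce long exact sequences on $H(\TT(-))$. Quasi-isomorphisms of
admissible complexes induce isomorphisms.
\item If $M$ is finite-dimensional, then $\dim H(\TT(M))=2\size M$.
\item Size is invariant under shifts and subadditive on exact triangles. Moreover
$\size{M\otimes M'}\ge\size M\size{M'}$.
\item If $q^2$ is a primitive complex $p$th root of unity, then $|\chi(M)|\le(p-1)\size M$.
\end{enumerate}
\end{lem}

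\begin{proof}
The first claim of (a) is clear. For the second, let $M$ be acyclic and filter $\TT(M)$ by the degree
$j$. The filtration is finite in each weight, and the associated graded differential is $\pm d$. So
$\TT(M)$ is acyclic.

The space $H(\TT(\kk[\partial]/(\partial^j)))$ has dimension $2$ if $j<p$, and is zero if $j=p$. With
(a), this gives (b) and the first sentence of (c). A tensor product of two non-free indecomposable
modules has dimension prime to $p$, so it is not free. This finishes (c). Part (d) holds for each
indecomposable summand.
\end{proof}

\subsection{Changing $\partial$ by a homotopy}
For a bounded complex $M$ and a chain map $a$ with $a^p=0$, write $\TT_a(M)$ for the above
construction with $a$ in place of $\partial$.

\begin{lem}\label{lem:slide}
Let $\eta$ be a map of homological degree $-1$ with $\eta^2=0$, and put $w=d\eta+\eta d$. Assume that
$a$ commutes with $\eta$ and that $w^{p-1}\eta=0$. Then $(a+w)^p=0$ and $\TT_a(M)\cong\TT_{a+w}(M)$.
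\end{lem}

\begin{proof}
The map $w$ commutes with $d$, $\eta$ and $a$. Hence $w^p=0$ and $(a+w)^p=0$. Let $r$ be the
polynomial $((a+w)^{p-1}-a^{p-1})/w$, and set
\[
\rho=\begin{pmatrix}0&r\\1&0\end{pmatrix},\qquad
\tilde\eta=\begin{pmatrix}\eta&0\\0&-\eta\end{pmatrix},\qquad g=1+\tilde\eta\rho .
\]
Then $\delta_{a+w}=\delta_a+w\rho$, and $g$ is invertible because $(\tilde\eta\rho)^2=0$. One has
$\rho^2=r$ and $\delta_a\tilde\eta\rho-\tilde\eta\rho\,\delta_a=w\rho-\tilde\eta(a^{p-1}+ar)$. Therefore
\[
\delta_ag-g\delta_{a+w}=-\tilde\eta\bigl(a^{p-1}+(a+w)r\bigr)=-\tilde\eta\,w^{p-1}=0 .
\]
The middle equality is the polynomial identity $((a+w)^p-a^p)/w=w^{p-1}$.
\end{proof}

\subsection{A growth estimate}

\begin{prop}\label{prop:growth}
Assume $N\not\equiv0,1\bmod p$. There is a constant $c=c(N,p)$ with the following property. Let
$k\ge1$, and let $Y$ be a bounded complex of finitely generated free graded $B$-modules with a
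compatible action of $H$. Suppose that its only homology groups are
\[
H^{-1}(Y)\cong A_\alpha\{a\},\qquad H^{-2k}(Y)\cong A_\beta\{b\}.
\]
Then $\size{Y\otimes_BA_\gamma}\ge(k-c)/2$ for every $\gamma\in\kk$.
\end{prop}

\begin{proof}
After a shift we may assume $a=0$. Below, $O(1)$ denotes a quantity bounded in terms of $N$ and $p$.

\emph{An equivariant resolution.} Put $w=x-x'$ and $\Delta=\sum_{i=0}^{N-1}x^ix'^{N-1-i}$. In $B$, each
of these generates the annihilator of the other, and
\[
\partial w=(x+x')w,\qquad\partial\Delta=(N-2)x\Delta .
\]
Let $P$ be the complex with $Bg_j$ in homological degree $-j$ for $j\ge0$, and
\[
dg_{2i+1}=wg_{2i},\qquad dg_{2i+2}=\Delta g_{2i+1},\qquad \deg g_{2i}=2Ni,\quad\deg g_{2i+1}=2Ni+2 .
\]
Define $\partial g_j=\tau_jg_j$, where
\[
\tau_0=\gamma x,\qquad\tau_{2i+1}=\tau_{2i}+x+x',\qquad\tau_{2i+2}=\tau_{2i+1}+(N-2)x .
\]
Then $P$ is an $H$-equivariant free resolution of $A_\gamma$. Its $j$th term has weights
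$(N-p)j+O(1)$. Since $N\ne p$, the tensor product of $P$ with any finite-dimensional complex is admissible.

\emph{The position of the second homology group.} The $B$-module $A$ has infinite projective
dimension, while $Y$ is perfect. So $Y$ is not quasi-isomorphic to its homology, and its class in
$\mathrm{Ext}^{2k}_B(A,A\{b\})$ is non-zero. This class is represented by a non-zero homogeneous map
$Bg_{2k}\to A\{b\}$. Hence $b=2Nk+O(1)$.

\emph{A long exact sequence.} The map $P\otimes_BY\to A_\gamma\otimes_BY$ is a quasi-isomorphism. Set
\[
Q=P\otimes_BA_\alpha[1],\qquad Q'=P\otimes_BA_\beta\{b\}[2k].
\]
Truncating $Y$ and applying Lemma~\ref{lem:size}(a) gives, in each weight $s$, an exact sequence
\begin{equation}\label{eq:les}
H_s(\TT(Y\otimes_BA_\gamma))\longrightarrow H_s(\TT(Q))\longrightarrow H_{s+p}(\TT(Q')).
\end{equation}
By the previous step, the weights of $\TT(Q')$ have the form $(N-p)m+O(1)$ with $m\ge2k$.

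On $A_\alpha$, the element $w$ acts by zero and $\Delta$ acts by $Nx^{N-1}$. So as a complex of
$H$-modules, $Q[-1]$ is the direct sum of $Ag_0$ and the blocks
\[
E_i=\bigl[\,Ag_{2i+2}\xrightarrow{\ Nx^{N-1}\ }Ag_{2i+1}\,\bigr],\qquad i\ge0 .
\]
Their Euler characteristics are
\[
\chi(E_i)=q^{2Ni+2}\,(q^{2N-2}-1)\,(1+q^2+\dots+q^{2N-2}).
\]
This is non-zero when $q^2$ is a primitive $p$th root of unity, because $N\not\equiv0,1\bmod p$. Thus
$H(\TT(E_i))\neq0$.

The weights of $\TT(E_i)$ are $2i(N-p)+O(1)$. So there is a constant $c\geq0$ such that, for
$0\le i<k-c$, the last term of \eqref{eq:les} vanishes in all weights $s$ contributed by $E_i$. In
these weights the first map of \eqref{eq:les} is onto. Hence
$\dim H(\TT(Y\otimes_BA_\gamma))\ge k-c$, and Lemma~\ref{lem:size}(b) concludes.
\end{proof}

\section{The obstructions}\label{sec:obs}

\subsection{Twisting two strands}
For $k\ge1$, let $T_k$ be a diagram made of two oppositely oriented strands twisted around each other
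with $2k$ crossings of type $X_+$. We allow any number of extra curls on the two strands. We also
write $T_k$ for its complex.

\begin{lem}\label{lem:triangle}
After shifting $T_k$, there is an exact triangle
\[
(I,\tau_k)\longrightarrow T_k\longrightarrow C_k\longrightarrow(I,\tau_k)[1]
\]
in $\cT$. Here $\tau_k$ is a linear combination of the two dots on $I$, the complex $C_k$ belongs to
$\cU$, and $Y=\Hom(U,C_k)$ satisfies the hypotheses of Proposition~\ref{prop:growth}.
\end{lem}

\begin{proof}
The complex $X_+$ comes with green dots on $\Theta$. Put the same green dots on the term $\Theta$ of
$X_-$. By \eqref{eq:zip}, we can choose green dots on its term $S$ so that $u$ is equivariant. The
identity of $\Theta$ is then an equivariant chain map $X_-\to X_+$. Apply it at every second crossing
of the twist. This gives an equivariant chain map $\varphi\colon T_k'\to T_k$.

Forgetting $\partial$, Reidemeister moves show that $T'_k$ is homotopy equivalent to a shift of $I$.
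Shift both complexes so that it is $I$ itself. Lemma~\ref{lem:rigid} gives $T'_k\cong(I,\tau_k)$ in $\cT$.

The map $\varphi$ is the identity on the resolutions which use $\Theta$ at all $2k$ crossings of the
twist. Cancel these terms in the cone of $\varphi$ by Gaussian elimination, which is equivariant. Call
the result $C_k$. Every remaining resolution uses $S$ at some crossing of the twist. Since the strands
are oppositely oriented, this $S$ is a cup-cap. The rest of the web is then removed by the circle
relation and the digon relation with coefficient $[N-1]$ \cite[Section 2.5]{QRSW1}. So the resolution
is a sum of shifts of $U$, and $C_k\in\cU$.

Forgetting $\partial$, the functor $\Hom(U,-)$ closes a tangle by a cap at the top and a cup at the
bottom. It turns $T_k$ and $T'_k$ into diagrams of the unknot, in which the crossings of the twist
become curls. Both homologies are therefore free of rank one over $A$, with $x$ and $x'$ acting
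equally. For $T'_k$ the homology lies in degree $0$. Passing to $T_k$ replaces $k$ curls of type $X_-$
by curls of type $X_+$, so its homology lies in degree $-2k$. Hence $Y$ has one such homology group in
each of the degrees $-1$ and $-2k$, and no other. For degree reasons, $\partial$ multiplies each
generator by a multiple of $x$.
\end{proof}

\begin{prop}\label{prop:unbounded}
Assume $N\not\equiv0,1\bmod p$. Let $F\colon\cT\to\Stab$ be an exact functor. Suppose that there are a
finite non-zero object $W$ and $\gamma\in\kk$ such that $F(X)\cong W\otimes\cl_\gamma(X)$, up to
shifts, for all $X\in\cU$. If all the objects $F(T_k)$ are finite, then
\[
\size{F(T_k)}\ge k/2-c'
\]
for a constant $c'$ independent of $k$.
\end{prop}

\begin{proof}
Apply $F$ to the triangle of Lemma~\ref{lem:triangle}. The objects $F(T_k)$ and $F(C_k)$ are finite,
so $F(I,\tau_k)$ is finite too. There are only $p^2$ possibilities for $\tau_k$. Hence
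$\size{F(I,\tau_k)}\le c''$ for a constant $c''$. By Lemma~\ref{lem:size}(c) and
Proposition~\ref{prop:growth},
\[
\size{F(T_k)}\ge\size{W\otimes\cl_\gamma(C_k)}-c''\ge\frac{k-c}2-c''.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Assume $N\not\equiv0,1\bmod p$. Let $M$ contain a non-separating sphere $\Sigma$, for instance
$M=S^1\times S^2$. Let $L$ consist of two parallel, oppositely oriented copies of a framed knot meeting
$\Sigma$ once. If $Z_M$ is a local extension such that $Z_M(\emptyset)$ is finite and non-zero, then
$Z_M(L)$ is not finite.

In particular, no Kirby color turns $p$-DG $\gl_N$-homology into a categorification of the WRT
invariants of links in $3$-manifolds.
\end{thm}

\begin{proof}
Write $L=R\cup I$, where the ball containing $I$ lies in a collar $[0,1]\times\Sigma$. The full twist
is trivial in the two-strand braid group of the sphere. So $R\cup T_k$ is isotopic to $L$ as an
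oriented link. Choose the curls in $T_k$ so that the framings agree as well.

Suppose that $Z_M(L)$ is finite. By (L1), every $F(T_k)$ is then finite, of size $\size{Z_M(L)}$. By
(L2), Proposition~\ref{prop:unbounded} applies with $W=Z_M(\emptyset)$, and these sizes tend to
infinity. This is a contradiction.
\end{proof}

For box colors, the conditions of Definition~\ref{dfn:ext} need not be assumed. Let $\mu$ be a
$0$-framed unknot, and let $L_k$ be the closure of $T_k$ with axis $\mu$. With the curls chosen as
above, all the $L_k$ are related by sliding over $\mu$.

\begin{cor}\label{cor:box}
Assume $N\not\equiv0,1\bmod p$, and let $\omega$ be a box color with $\chi(Z(\mu^\omega))\neq0$. Then
$\size{Z(L_k\cup\mu^\omega)}\to\infty$. In particular, $\omega$ is not invariant under handle slides.
\end{cor}

\begin{proof}
Size is additive on direct sums, so we may replace $\omega$ by a member $\omega_i$ with non-zero Euler
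characteristic on $\mu$. Let $F$ be the exact functor which glues a complex into the diagram in place
of $T_k$. For $X\in\cU$, one has $F(X)=\Hom(U,X)\otimes_BF(U)$.

In the diagram of $F(U)$, the closure of $U$ is an unknot with a finger passing through the cable of
$\mu$. The dot $x'$ is at the tip of the finger and $x$ is at its base. The tangle formed by the finger
and the arcs of the cable which it crosses is isotopic to a crossingless tangle $V$. Apply
Lemma~\ref{lem:rigid} to it, keeping track of $x'$. On $V$, the maps $x$ and $x'$ are homotopic, hence equal.

We obtain a zigzag of $B$-linear equivariant quasi-isomorphisms from $F(U)$ to $W\otimes A_\gamma$.
Here $W$ is a shift of the complex of $\mu^{\omega_i}$ with some green dots. Green dots do not affect
Euler characteristics, so $W\ne0$. Tensoring with the bounded free complex $\Hom(U,X)$ preserves
quasi-isomorphisms. So Proposition~\ref{prop:unbounded} applies.
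\end{proof}

\subsection{The differential for $N=2$}
One might still hope for an invariant of closed $3$-manifolds alone, obtained by sliding only
$\omega$-colored components over each other. In the next three subsections $N=2$, and we exclude this
for box colors.

\begin{lem}\label{lem:inner}
For a web $\Gamma$, let $g_\Gamma=(t_2-t_1)\sum_vx_v$. The sum runs over the split vertices $v$, and
$x_v$ is the dot on the left thin edge at $v$. Then every foam $f\colon\Gamma\to\Gamma'$ satisfies
\[
\partial f=g_{\Gamma'}f-fg_\Gamma .
\]
\end{lem}

\begin{proof}
Both sides are derivations, so we check the basic foams, using the formulas of
\cite[Sections 4.2 and 4.4]{QRSW1}. Since $N=2$, dots square to zero. The dots $x_1,x_2$ on two thin
facets along a binding satisfy $x_1+x_2=0$.

On decorations and on traces of isotopies, both sides vanish. On cups, caps and saddles, $\partial$
multiplies by a multiple of $E_1=0$, and both sides vanish again. Associativity foams do not occur.

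The digon-cup and the zip create a split vertex. On them $\partial$ multiplies by $-t_1x_1-t_2x_2$ and
by $\bar t_1x_1+\bar t_2x_2$ respectively. Both equal $(t_2-t_1)x_1$. The digon-cap and the unzip
remove a split vertex. On them $\partial$ multiplies by $-\bar t_1x_1-\bar t_2x_2$ and by
$t_1x_1+t_2x_2$. Both equal $-(t_2-t_1)x_1$.
\end{proof}

\begin{cor}\label{cor:inner}
On the complex of a diagram with box colors, $\partial$ is the sum of chain endomorphisms of the boxes
and a linear combination of dots on the arcs of the cabled diagram.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:inner}, a twist on a web $\Gamma$ is the same as a degree $2$ endomorphism
$\theta_\Gamma=g_\Gamma+\tau$ with zero $p$th power. The same holds for summands of sums of webs.
Equivariant maps are those which commute with these endomorphisms, and $\partial$ is the sum of the
contributions $\theta$ of the boxes and of the crossings. Each box contributes a chain endomorphism.

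At a crossing, write $\theta_\Theta=\alpha x_1+\beta x_1'$ and $\theta_S=\alpha'x_1+\beta'x_2$.
Equivariance of $z$, or of $u$, gives $\alpha+\beta=\alpha'-\beta'$. Then the linear form
$\alpha x_1+\beta x_1'+\beta'(x_1+x_2)$ acts as $\theta_\Theta$ on $\Theta$ and as $\theta_S$ on $S$.
\end{proof}

\subsection{Link splitting}
Say that a component $\mu$ of a diagram is a \emph{belt} if it is a circle which passes once over and
once under a bunch of parallel strands, and has no other crossings. From now on, Euler characteristics
are evaluated at a complex number $q$ such that $q^2$ is a primitive $p$th root of unity.

\begin{prop}\label{prop:split}
Let $N=2$, let $\omega$ be a box color, and let $D\cup\mu$ be a diagram in which $\mu$ is a belt. Then
\[
(p-1)\,\size{Z((D\cup\mu)^\omega)}\ \ge\ |\chi(Z(D^\omega))|\cdot|\chi(Z(\mu^\omega))| .
\]
\end{prop}

\begin{proof}
By additivity of size and the triangle inequality, we may fix one $\omega_i$ on each component. Let
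$(M,d)$ be the resulting complex. Call \emph{clasp} a disc which contains the crossings between the
cable of $\mu$ and the other strands, together with the turn of that cable on one side of the bunch.
We choose it to contain no other crossing and no box.

For a crossing $c$ of the clasp, let $\eta_c$ be the map at $c$ opposite to the differential: it is
$\pm u$ for $X_+$ and $\pm z$ for $X_-$. Extend it to $M$ with Koszul signs. Choose the sign so that
\[
d\eta_c+\eta_cd=x_c^{\mathrm{in}}-x_c^{\mathrm{out}},
\]
where these are the dots just before and just after $c$ on the strand of $\mu$. For the other strand
through $c$, the same difference has the opposite sign. The maps $\eta_c$ square to zero and
anticommute. They commute with all dots on arcs and with the endomorphisms of the boxes.

\emph{Step 1: we move $\partial$ out of the clasp.} Write $\partial$ as in Corollary~\ref{cor:inner}.
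Moving one of its dots through $c$ along its strand changes $\partial$ by $w=d\eta+\eta d$, where
$\eta$ is a multiple of $\eta_c$. On a zip or an unzip we have $x_c^{\mathrm{out}}=-x_c^{\mathrm{in}}$.
So $w^2\eta=0$, and Lemma~\ref{lem:slide} shows that the size does not change. We may thus assume that
$\partial$ is a sum of endomorphisms supported outside the clasp. It then commutes with every foam
supported in the clasp.

\emph{Step 2: we deform the differential.} Put $\xi=\sum_c\eta_c$. The sum $d\xi+\xi d$ telescopes to
the signed sum of the dots at the points where the cable of $\mu$ meets the boundary of the clasp.
These are also the boundary points of the remaining part of that cable, which contains its box. So this
sum vanishes on every resolution.

Hence $d_y=d+y\xi$ is an odd differential on $M\otimes\kk[y]$ which commutes with $\partial$. Form
$\TT$ with $d_y$ in place of $d$. The rank of a matrix over $\kk(y)$ is at least its rank at $y=0$. So
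\begin{equation}\label{eq:semi}
2\size M\ \ge\ \dim_{\kk(y)}H\bigl(\TT(M\otimes\kk(y),d_y)\bigr).
\end{equation}

\emph{Step 3: we change crossings.} At a crossing of the clasp, $d_y$ is $z+\epsilon_cyu$ for $X_+$ and
$u+\epsilon_cyz$ for $X_-$. The sign $\epsilon_c$ is the same in both cases. Over $\kk(y)$, rescaling
$\Theta$ by $\epsilon_cy$ turns the first operator into the second. So the right side of
\eqref{eq:semi} is unchanged if we switch crossings in the clasp. Switch them so that the cable of
$\mu$ lies on top.

\emph{Step 4: we pull the belt off.} The tangle in the clasp is now isotopic to a crossingless tangle
$V$. Its undeformed complex has a strong deformation retraction $(\iota,\pi,h)$ onto a shift of $V$.
Extend it by the identity outside the clasp. By Step 1, it gives a retraction of $\TT(M)$ onto
$\TT(M')$, where $M'$ is the complex of the split diagram.

Apply the homological perturbation lemma \cite{Cra} to the perturbation $y\xi$. This is allowed because
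$h\xi$ lowers the homological degree and so is nilpotent. The differential of $\TT(M')$ changes by a
sum of terms $\pm y^{n+1}\pi\xi(h\xi)^n\iota$. Each term is induced by an endomorphism of $V$ of
homological degree $-2n-1$, so it is zero. The right side of \eqref{eq:semi} therefore equals $2\size{M'}$.

Up to shifts and green dots, $M'$ is the tensor product of the complexes of $D$ and of $\mu$ with the
chosen colors. Lemma~\ref{lem:size}(d) concludes the proof.
\end{proof}

\subsection{Closed $3$-manifolds}
Let $p\ge5$, and take $q^2=e^{i\pi(p-1)/p}$, which is a primitive $p$th root of unity. Write
$[j]=(q^j-q^{-j})/(q-q^{-1})$. Let $J_j(K)$ be the colored Jones polynomial for the $j$-dimensional
representation, normalized to be $1$ on the unknot. Up to a non-zero constant, the $SU(2)$ and $SO(3)$
invariants of $0$-surgery on $K$ are given by
\[
\sigma(K)=\sum_{j=1}^{p-1}[j]^2J_j(K).
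\]
We say that a box color $\omega$ \emph{lifts the Kirby element} if there is $\kappa>0$ such that
$|\chi(Z(K^\omega))|=\kappa\,|\sigma(K)|$ for all $0$-framed knot diagrams $K$. This is necessary for
$Z(-^\omega)$ to categorify the WRT surgery formula, whatever the normalization.

\begin{thm}\label{thm:closed}
Let $N=2$ and $p\ge5$, and let $\omega$ be a box color which lifts the Kirby element. There are
two-component framed links $D_n$, all related by handle slides to the $0$-framed Hopf link, such that
$\size{Z(D_n^\omega)}$ grows at least exponentially in $n$. In particular, $Z(-^\omega)$ is not
invariant under handle slides, even up to shifts and even among surgery presentations of $S^3$.
\end{thm}

\begin{proof}
Let $K_n$ be the connected sum of $2n$ figure-eight knots, with framing $0$. Let $D_n=K_n\cup\mu$,
where $\mu$ is a $0$-framed meridian drawn as a belt. By sliding $K_n$ over $\mu$, one can change any
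crossing of $K_n$ and change its framing by any even number \cite[Section 5.1]{GS}. So $D_n$ is related
by handle slides to the $0$-framed Hopf link.

The figure-eight knot $E$ is amphichiral, so the numbers $J_j(E)$ are real. Also $[j]^2>0$ for
$1\le j<p$. Hence $\sigma(\mu)>0$, and
\[
\sigma(K_n)=\sum_{j=1}^{p-1}[j]^2J_j(E)^{2n}\ \ge\ [2]^2J_2(E)^{2n}.
\]
Moreover
\[
J_2(E)=q^4-q^2+1-q^{-2}+q^{-4}=1+2\cos\frac{2\pi}p+2\cos\frac\pi p>1 .
\]
Proposition~\ref{prop:split} now gives
$(p-1)\size{Z(D_n^\omega)}\ge\kappa^2\sigma(\mu)\,[2]^2J_2(E)^{2n}$.
\end{proof}

\begin{rmk}
All the $D_n$ have the same linking matrix. A signature correction, or any other normalization which
depends only on this matrix, therefore cannot restore invariance.
\end{rmk}

\subsection{Related work}\label{sec:related}
The relation between long twists, Hochschild homology and links in $S^1\times S^2$ is due to Rozansky
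\cite{Roz}, and was developed by Willis \cite{Wil}. The periodic complex $P$ appears for antiparallel
$\gl_N$ twists in the work of Krasner \cite{Kra}. These papers do not involve $\partial$. What is added
here is that the periodic tail survives in the stable category, and that it must appear in every local
extension, not only in a particular construction. Theorem~\ref{thm:main} also shows that equipping the
Kirby color of \cite{HRW} with this $p$-differential cannot produce a finite, non-zero local theory.

The deformation $d+y\xi$ and its invariance under crossing changes are due to Batson and Seed
\cite{BS}. Proposition~\ref{prop:split} adapts their rank inequality to the stable category and to
cables containing arbitrary complexes. The category $\cT$ is a version of the relative homotopy
category of \cite{QS,QRSW2}. The sliding of green dots is also used in \cite{QRSW2}.

Several cases are not covered. Theorem~\ref{thm:closed} is proved only for $N=2$ and only for box
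colors. For other colors, or for $N\ge3$, we exclude theories of links in $3$-manifolds but not
invariants of closed manifolds alone. We do not treat equivariant state spaces, or the homology of
\cite{QS}, which is built on a different categorification of the Jones polynomial. Finally, the
splitting of $Q$ into blocks in Proposition~\ref{prop:growth} uses that $\partial$ preserves the
homological degree. A $p$-differential of non-zero homological degree could connect these blocks, and
our argument says nothing against it.

\end{document}
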